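\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Deck}{\mathcal D}
\newcommand{\Jun}{\mathcal J}
\DeclareMathOperator{\pty}{par}
\numberwithin{equation}{section}

\title[Nonreconstructible 3-Uniform Hypergraphs]
{Nonreconstructible 3-Uniform Hypergraphs of Order $2^a+2^b+2^c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that nonreconstructible $3$-uniform hypergraphs exist on
$2^a+2^b+2^c$ vertices for all $a>b>c\ge0$. The examples of Kocay and
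of Kocay and Lui have orders that are sums of two powers of two, and
our result answers in the negative the question whether this is
necessary. The smallest new order is seven. For each of the new orders
$n$ we obtain $n^{(1/2-o(1))\log_2n}$ pairs with equal decks. The
vertices are the leaves of three binary trees, and the edges are
defined by a system of parity equations. One global parity determines
the isomorphism type, and a double count shows that the deck does not
record it. We do not determine all orders for which examples exist.
\end{abstract}

\maketitle

\section{Introduction and main theorem}
\label{sec:intro}

The conjecture of Kelly and Ulam asserts that a graph with at least
three vertices is determined by its vertex-deleted subgraphs; see
\cite{BH77}. It remains open, but it is known to fail for the two
nearest generalizations of graphs, namely digraphs and $3$-uniform
hypergraphs. The counterexamples there show what a proof for graphs
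would have to exclude, and it is therefore of interest to know how
special they are.

A \emph{$3$-graph} $H$ consists of a finite vertex set $V$ and a set of
three-element subsets of $V$, called edges. The \emph{card} $H-x$
arises by removing the vertex $x$ and every edge through it. The
\emph{deck} $\Deck(H)$ lists the isomorphism types of the $|V|$ cards,
with multiplicities. We call $H$ \emph{nonreconstructible} if some
$3$-graph not isomorphic to $H$ has the same deck.

The known infinite families share an arithmetic feature. Stockmeyer
\cite{St77,St81,St21} constructed nonreconstructible tournaments and
other digraphs whose orders are sums of two powers of two. The computer
searches of McKay \cite{M22} produced no further digraphs with equal
decks. Kocay \cite{K87} found the first infinite family of
nonreconstructible $3$-graphs, and Kocay and Lui \cite{KL88} extended
it to orders $2^s+2^t$. Kocay's pairs were later used by Cooper and
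Okur \cite{CO} to refute polynomial reconstruction for hypergraphs.
Further examples are known when the edges are allowed to be large
\cite{CLS15}. To our knowledge, however, every nonreconstructible
$3$-graph described so far has an order that is a sum of two powers of
two. This leaves open whether the restriction belongs to the problem or
only to the constructions.

We show that it belongs to the constructions.

\begin{theorem}[Main theorem]\label{thm:main}
Let $n=2^a+2^b+2^c$ with $a>b>c\ge0$. There exist two nonisomorphic
$3$-graphs on $n$ vertices with the same deck. More precisely, there
are at least $2^{\binom{a-2}{2}}$ such pairs, all of whose members are
mutually nonisomorphic and have no nontrivial automorphism.
\end{theorem}

The new orders begin with $7,11,13,14,19,21,22$. Since
$a=\lfloor\log_2n\rfloor$, the number of pairs is
$n^{(1/2-o(1))\log_2n}$.

The vertices of our $3$-graphs are the leaves of three complete binary
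trees. We select $n-2$ triples of nodes, called \emph{junctions}, and
attach to each junction one equation over $\F$. Its right-hand side is
the \emph{weight} of the junction, and its solutions are the edges that
the junction contributes. Each inner node belongs to two junctions, so
exchanging its children preserves the sum of the weights. Each leaf
belongs to one junction, and deleting the leaf erases the weight of
that junction. We prove that the sum of the weights is a complete
invariant for isomorphism (Theorem~\ref{thm:class}). The equality of
decks then follows by counting cards in two ways.

Two of the ingredients are not new. Dyadic structure underlies the
examples of Stockmeyer and Kocay. Parity equations on three bits,
linked so that only the sum of their right-hand sides is invariant, are
the device of Cai, F\"urer and Immerman \cite{CFI92}. Their
construction spends auxiliary vertices on every equation, and deleting
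one of these does not destroy the invariant. The point here is to place
the equations on the edges alone. The equation at a node takes its
third variable from the sibling of that node, and this leaves room for
three trees.

Sections~\ref{sec:junctions} and~\ref{sec:action} describe the
construction and its symmetries. Section~\ref{sec:recognition} recovers
the trees from the edges, and Section~\ref{sec:decks} compares the
decks. Appendix~\ref{app:seven} lists the pair on seven vertices. The
proof uses none of the results quoted above.

\section{Conventions}
\label{sec:conventions}

This section sets up the three trees and their automorphisms. The
integers $a>b>c\ge0$ are fixed throughout, and
\[
 A=2^a,\qquad B=2^b,\qquad C=2^c,\qquad n=A+B+C.
\]

Let $V_1,V_2,V_3$ be disjoint copies of the sets of binary words of
lengths $a,b,c$, and let $V$ be their union. A \emph{node} is the set
of all words in one $V_i$ that begin with a given prefix. Any two nodes
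are nested or disjoint. The \emph{height} $h(v)$ of a node is defined
by $|v|=2^{h(v)}$. The sets $V_1,V_2,V_3$ are the \emph{roots}, the
singletons are the \emph{leaves}, and the nodes of positive height are
\emph{inner}. There are $n-3$ inner nodes. The roots $V_1$ and $V_2$
are inner, while $V_3$ is a leaf when $c=0$.

An inner node $v$ splits into its \emph{children} $v^0$ and $v^1$,
according to the letter that follows its prefix. Two vertices
\emph{meet at} $v$ if they lie in different children of $v$. For a node
$v$ and a vertex $x\in v$, the \emph{side} $s_v(x)\in\F$ is defined by
\[
 s_v(x)=
 \begin{cases}
  j&\text{if $v$ is inner and $x\in v^j$},\\
  0&\text{if $v$ is a leaf}.
 \end{cases}
\]

Let $\Gamma$ be the group of permutations of $V$ that map nodes onto
nodes. The roots have different sizes, so $\Gamma$ fixes each of them.
For $g\in\Gamma$ and every node $v$ there is a bit $\sigma_g(v)\in\F$
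with
\begin{equation}\label{eq:sigma}
 s_{gv}(gx)=s_v(x)+\sigma_g(v)\qquad(x\in v).
\end{equation}
This bit is zero on leaves. Its values on the inner nodes can be
prescribed freely, and they determine $g$. Hence $|\Gamma|=2^{n-3}$.

For an inner node $v$, let $t_v\in\Gamma$ change, in every word of $v$,
the letter following the prefix of $v$, and fix all other vertices.
Then $\sigma_{t_v}(u)=1$ exactly when $u=v$. Moreover, $t_v$ fixes
every node that is not properly contained in $v$.

\section{Junctions and their weights}
\label{sec:junctions}

We now define the $3$-graphs. Some of their edges come from the
junctions and depend on the weights. The others are fixed, and serve to
tell the trees apart and to produce many examples.

\subsection{Junctions}
To each inner node $v$ we assign an inner node $v^*$, its
\emph{partner}. If $v$ is not a root, then $v^*$ is its sibling. For
the roots we put
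\[
 \begin{array}{ll}
  V_1^*=V_2,\quad V_2^*=V_3,\quad V_3^*=V_1&\text{if }c\ge1,\\[2pt]
  V_1^*=V_2,\quad V_2^*=V_1&\text{if }c=0.
 \end{array}
\]
The map $v\mapsto v^*$ is a permutation of the inner nodes, and $v^*$
is always disjoint from $v$.

\begin{definition}[Junction]
The \emph{junctions} are the sets
\[
 J_\circ=\{V_1,V_2,V_3\}
 \qquad\text{and}\qquad
 J_v=\{v^0,v^1,v^*\}\quad(v\text{ inner}).
\]
Each consists of three disjoint nodes. A triple of vertices \emph{lies
on} a junction if it has one vertex in each of these nodes.
\end{definition}

The junction $J_v$ contains exactly one pair of siblings, which
determines $v$, and $J_\circ$ contains none. Thus the set $\Jun$ of
junctions has $n-2$ elements.

\begin{lemma}[Incidences]\label{lem:incidence}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every leaf belongs to exactly one junction, and every inner node
belongs to exactly two.
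\item A triple of vertices lies on at most one junction.
\end{enumerate}
\end{lemma}
\begin{proof}
A root belongs to $J_\circ$, and any other node belongs to $J_p$, where
$p$ is its parent. The only further way for a node $u$ to belong to a
junction is to be the partner $v^*$ in $J_v$. This happens for exactly
one $v$ if $u$ is inner, and for none if $u$ is a leaf. Since $v^*$ is
disjoint from $v$, this $v$ is not the parent of $u$. This gives (i).

If a triple lies on $J_v$, then two of its vertices meet at $v$ and the
third lies outside $v$. So $v$ is the smallest node containing two
vertices of the triple. If a triple lies on $J_\circ$, then no node
contains two of its vertices. This gives (ii).
\end{proof}

\subsection{Fixed edges}
A triple inside one $V_i$ has \emph{shape} $(h,k)$ if the smallest node
containing two of its vertices has height $h$, and the smallest node
containing all three has height $k$. Such a triple lies on a junction
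precisely when $k=h+1$. Put
\[
 I=\{(h,k):h\ge1,\ h+2\le k\le a-1\},
 \qquad\text{so that}\qquad |I|=\binom{a-2}{2}.
\]
Every element of $I$ is the shape of some triple in $V_1$. For
$S\subseteq I$, let $F_S$ consist of
\begin{itemize}
\item all triples with two vertices in $V_1$ and one in $V_3$, and
\item all triples inside $V_1$ whose shape belongs to $S$.
\end{itemize}
The set $F_S$ is invariant under $\Gamma$. None of its triples lies on
a junction; for those of the first kind this holds because $V_1^*=V_2$.

\subsection{The hypergraphs}
A \emph{weighting} is a function $\gamma:\Jun\to\F$. Its \emph{parity}
is
\[
 \pty(\gamma)=\sum_{J\in\Jun}\gamma(J).
\]
There are $2^{n-3}$ weightings of each parity.

\begin{definition}\label{def:H}
For $S\subseteq I$ and a weighting $\gamma$, the $3$-graph
$H_S(\gamma)$ has vertex set $V$. A triple lying on no junction is an
edge if and only if it belongs to $F_S$. A triple $\{x,y,z\}$ lying on
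a junction $J=\{u,v,w\}$, with $x\in u$, $y\in v$, $z\in w$, is an edge
if and only if
\begin{equation}\label{eq:edge}
 s_u(x)+s_v(y)+s_w(z)=\gamma(J).
\end{equation}
\end{definition}

Lemma~\ref{lem:incidence}(ii) makes the definition unambiguous. Some
triple lies on each junction, so the edge set of $H_S(\gamma)$
determines both $S$ and $\gamma$.

\section{The action on weightings}
\label{sec:action}

The group $\Gamma$ permutes the $3$-graphs $H_S(\gamma)$ with $S$
fixed. We show that it has exactly two orbits, which are distinguished
by the parity.

Every $g\in\Gamma$ fixes the roots and maps siblings to siblings. Hence
$g(v^*)=(gv)^*$, and $g$ permutes the junctions, with $gJ_v=J_{gv}$ and
$gJ_\circ=J_\circ$. By \eqref{eq:sigma} and \eqref{eq:edge}, the
permutation $g$ is an isomorphism from $H_S(\gamma)$ onto
$H_S(g\cdot\gamma)$, where
\begin{equation}\label{eq:action}
 (g\cdot\gamma)(gJ)=\gamma(J)+\sum_{u\in J}\sigma_g(u).
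\end{equation}
Since the edge set determines the weighting, this is an action of
$\Gamma$ on the weightings.

\begin{lemma}[Invariance of the parity]\label{lem:parity}
For every $g\in\Gamma$ and every weighting $\gamma$, we have
$\pty(g\cdot\gamma)=\pty(\gamma)$.
\end{lemma}
\begin{proof}
Add the equations \eqref{eq:action} over all junctions. The bits
$\sigma_g(u)$ vanish on leaves, and by Lemma~\ref{lem:incidence}(i) the
bit of each inner node occurs twice.
\end{proof}

\begin{lemma}[Transitivity]\label{lem:transitive}
Weightings of equal parity lie in the same orbit of $\Gamma$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:parity}, it is enough to show that every orbit
contains a weighting that vanishes outside $J_\circ$.

List first the inner nodes that are not roots, in order of
nondecreasing height, and then the inner roots. We clear the junctions
$J_v$ in this order. Suppose that $\gamma(J_w)=0$ for all $w$ preceding
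$v$, and that $\gamma(J_v)=1$. Apply $t=t_{v^*}$.

Consider the inner nodes $w$ properly contained in $v^*$. They all
precede $v$. Indeed, they are not roots, and either $v$ is a root or
$h(w)<h(v^*)=h(v)$. The map $t$ permutes the corresponding junctions
$J_w$, and none of these has $v^*$ as a member. By \eqref{eq:action},
their weights remain zero.

Every other junction is fixed by $t$, and its weight changes exactly
when $v^*$ is one of its members. There are two such junctions. One is
$J_v$, whose weight becomes zero. The other is $J_\circ$ if $v$ is a
root, and otherwise it is $J_p$, where $p$ is the common parent of $v$
and $v^*$. The node $p$ comes after $v$ in the list. Thus
$t\cdot\gamma$ vanishes on $J_v$ and on all earlier junctions, and the
induction proceeds.
\end{proof}

\begin{corollary}[Freeness]\label{cor:free}
Only the identity of $\Gamma$ fixes a weighting.
\end{corollary}
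\begin{proof}
Each orbit has $2^{n-3}=|\Gamma|$ elements.
\end{proof}

\section{Recognition of the trees}
\label{sec:recognition}

Lemma~\ref{lem:parity} separates the two parities only with respect to
$\Gamma$. To separate them with respect to arbitrary permutations, we
must read the nodes from the edges. The roots are identified by
degrees, and the remaining nodes are then found from the top down.

\begin{lemma}[The roots]\label{lem:roots}
In every $H_S(\gamma)$, each vertex of $V_2$ has smaller degree than
each vertex of $V_1$, and each vertex of $V_1$ has smaller degree than
each vertex of $V_3$.
\end{lemma}
\begin{proof}
Fix $x\in V_i$, and consider the triples through $x$ that lie on a
given junction. Their other two vertices range over two nodes of that
junction. If one of these nodes is inner, then exactly half of the
triples satisfy \eqref{eq:edge}. If both are leaves, then the junction
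is $J_v$ with $h(v)=1$ and $x\in v^*$, and there is only one triple.
For a given $x$ there are at most two such nodes $v$: one root and one
nonroot. Hence the number of junction edges through $x$ differs by at
most $1$ from half the number of triples through $x$ that lie on
junctions.

We count these triples. Let $v$ be an inner nonroot node of height $h$
that contains $x$. There are $2^{h-1}2^h$ triples through $x$ on $J_v$
and $2^{h-1}2^{h-1}$ on $J_{v^*}$, for a total of $3\cdot4^{h-1}$. If
$V_i$ is inner, then summing over $h$ gives $|V_i|^2/4-1$. In addition,
there are $|V_i|\,|V_i^*|/2$ triples through $x$ on $J_{V_i}$, and
$|V_j|^2/4$ on the junction $J_{V_j}$ with $V_j^*=V_i$. In all cases,
the number on $J_\circ$ is the product of the sizes of the other two
roots.

Let $D_i$ be half the total, plus the number of triples of
$F_\varnothing$ through $x$. The latter number is $(A-1)C$, $0$ or
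$\binom A2$ for $i=1,2,3$, respectively. The triples of
$F_S\setminus F_\varnothing$ through $x$ lie inside one child of $V_1$,
so their number $e(x)$ is zero unless $i=1$, and
\begin{equation}\label{eq:deg}
 |\deg x-D_i-e(x)|\le1,\qquad
 0\le e(x)\le\binom{A/2-1}{2}=\frac{A^2}8-\frac{3A}4+1.
\end{equation}

\medskip\noindent\textbf{Case 1: $c=0$.} Here
\begin{align*}
 D_1&=\tfrac18(A+B)^2-\tfrac12+\tfrac12B+A-1,\\
 D_2&=\tfrac18(A+B)^2-\tfrac12+\tfrac12A,\\
 D_3&=\tfrac12AB+\tfrac12A(A-1).
\end{align*}
Therefore
\[
 D_1-D_2=\tfrac12(A+B)-1,\qquad
 D_3-D_1=\tfrac38A^2-\tfrac32A+\tfrac32+\tfrac18B(2A-B-4).
\]

If $A=4$, then $B=2$, $I=\varnothing$ and $(D_1,D_2,D_3)=(8,6,10)$. The
partners of the nodes of height one all lie in $V_1$, so the degrees in
$V_2$ and $V_3$ are exactly $6$ and $10$. Those in $V_1$ lie between
$7$ and $9$, and the lemma holds.

If $A\ge8$, then $2A-B-4\ge0$, and we obtain
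\begin{equation}\label{eq:gaps}
 D_1-D_2\ge4,\qquad D_3-D_1\ge\tfrac3{16}A^2-\tfrac12A.
\end{equation}

\medskip\noindent\textbf{Case 2: $c\ge1$.} Now $A\ge2B\ge4C\ge8$, and
\begin{align*}
 D_1&=\tfrac18A^2-\tfrac12+\tfrac14AB+\tfrac18C^2+\tfrac12BC+(A-1)C,\\
 D_2&=\tfrac18B^2-\tfrac12+\tfrac14BC+\tfrac18A^2+\tfrac12AC,\\
 D_3&=\tfrac18C^2-\tfrac12+\tfrac14AC+\tfrac18B^2+\tfrac12AB
      +\tfrac12A(A-1).
\end{align*}
Therefore
\begin{align*}
 D_1-D_2&=\tfrac18B(2A-B)+\tfrac18C^2+\tfrac14BC+\tfrac12C(A-2),\\
 D_3-D_1&=\tfrac38A(A-2C)-\tfrac12A+\tfrac14B(A-2C)+\tfrac18B^2+C.
\end{align*}
Since $C\ge2$ and $A-2C\ge A/2$, the bounds \eqref{eq:gaps} hold again.

\medskip
It remains to conclude from \eqref{eq:gaps} when $A\ge8$. For
$x\in V_1$, the bound on $e(x)$ gives
\[
 D_1+e(x)-D_2\ge4,\qquad
 D_3-D_1-e(x)\ge\frac{A^2}{16}+\frac A4-1\ge5.
\]
Both gaps exceed $2$, so \eqref{eq:deg} yields the assertion.
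\end{proof}

\begin{lemma}[Splitting a node]\label{lem:split}
Let $v$ be an inner node, and let $x,y\in v$ be distinct. Then $x$ and
$y$ meet at $v$ if and only if there are $z,z'\in v^*$ such that
$\{x,y,z\}$ is an edge of $H_S(\gamma)$ and $\{x,y,z'\}$ is not.
\end{lemma}
\begin{proof}
If $x$ and $y$ meet at $v$, then $\{x,y,z\}$ lies on $J_v$ for every
$z\in v^*$. The node $v^*$ is inner, so $s_{v^*}$ takes both values,
and \eqref{eq:edge} holds for some $z$ and fails for others.

Suppose instead that they meet at a node $w$ properly contained in $v$,
and let $z\in v^*$. The only junction on which $\{x,y,z\}$ could lie is
$J_w$. But $w^*\subseteq v$, so $z\notin w^*$, and the triple lies on
no junction. Its membership in $F_S$ depends only on the roots that
contain its vertices and, when $v$ is not a root, on its shape
$(h(w),h(v)+1)$. These data are the same for all $z\in v^*$.
\end{proof}

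\begin{theorem}[Classification]\label{thm:class}
Every isomorphism from $H_S(\gamma)$ to $H_{S'}(\gamma')$ belongs to
$\Gamma$. Such an isomorphism exists if and only if $S=S'$ and
$\pty(\gamma)=\pty(\gamma')$, and it is then unique.
\end{theorem}
\begin{proof}
Let $g$ be an isomorphism. By Lemma~\ref{lem:roots}, it maps each $V_i$
onto itself. Call an inner node $v$ \emph{respected} if $g(v)$ is a
node and $g(v^*)=g(v)^*$. The inner roots are respected.

Let $v$ be respected. Apply Lemma~\ref{lem:split} to $v$ in
$H_S(\gamma)$ and to $g(v)$ in $H_{S'}(\gamma')$. It shows that two
vertices of $v$ meet at $v$ exactly when their images meet at $g(v)$.
Hence $g$ maps the two children of $v$ onto the two children of $g(v)$.
If these children are inner, then each is the partner of the other, so
both are respected. By induction from the roots, $g$ maps every node
onto a node. That is, $g\in\Gamma$.

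It follows that $H_{S'}(\gamma')=H_S(g\cdot\gamma)$, so $S'=S$ and
$\gamma'=g\cdot\gamma$. Lemma~\ref{lem:parity} gives the equality of
parities, and Corollary~\ref{cor:free} gives the uniqueness of $g$. The
converse is Lemma~\ref{lem:transitive}.
\end{proof}

\section{Passage to the decks}
\label{sec:decks}

So far we have used the two junctions at each inner node. The single
junction at each leaf now gives the equality of decks. We pair even
with odd weightings one vertex at a time, a familiar way of producing
equal decks; compare \cite{T06}.

For $x\in V$, let $J(x)$ be the junction that contains the leaf
$\{x\}$. Write $\gamma^x$ for the weighting obtained from $\gamma$ by
changing its value at $J(x)$.

\begin{lemma}[Erasing a weight]\label{lem:erase}
For all $S$, $\gamma$ and $x$, we have
$H_S(\gamma)-x=H_S(\gamma^x)-x$.
\end{lemma}
\begin{proof}
The two $3$-graphs differ only in triples that lie on $J(x)$, and every
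such triple contains $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $S\subseteq I$, and choose weightings $\gamma_0$ and $\gamma_1$ of
parities $0$ and $1$. For $j\in\F$, let $\mathcal M_j$ be the multiset
of isomorphism types of the cards
\[
 H_S(\gamma)-x\qquad(\pty(\gamma)=j,\ x\in V),
\]
with one entry for each pair $(\gamma,x)$.

By Theorem~\ref{thm:class}, all $2^{n-3}$ weightings of parity $j$ give
$3$-graphs isomorphic to $H_S(\gamma_j)$. Thus $\mathcal M_j$ consists
of $2^{n-3}$ copies of $\Deck(H_S(\gamma_j))$. On the other hand,
$(\gamma,x)\mapsto(\gamma^x,x)$ is a bijection from the pairs indexing
$\mathcal M_0$ to those indexing $\mathcal M_1$. By
Lemma~\ref{lem:erase} it preserves the card, so
$\mathcal M_0=\mathcal M_1$. Dividing all multiplicities by $2^{n-3}$
gives
\[
 \Deck(H_S(\gamma_0))=\Deck(H_S(\gamma_1)).
\]

There are $2^{\binom{a-2}{2}}$ choices of $S$. By
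Theorem~\ref{thm:class}, the $3$-graphs $H_S(\gamma_j)$ are mutually
nonisomorphic, and none has a nontrivial automorphism.
\end{proof}

\begin{remark}[Why the construction stops at three trees]\label{rem:three}
Take $r$ complete binary trees of distinct heights, with $n$ leaves in
all. Suppose that $m$ junctions, of three nodes each, satisfy
Lemma~\ref{lem:incidence}(i). Counting incidences gives
$3m=n+2(n-r)$. The automorphism group of the forest has order
$2^{n-r}$, so it can be transitive on the weightings of one parity only
if $m-1\le n-r$. These two relations force $r\le3$. This limits the
present scheme, and does not show that $3$-graphs of other orders are
reconstructible.
\end{remark}

\section{Conclusions}
\label{sec:conclusions}

The reconstruction conjecture for $3$-graphs fails at every order with
exactly three ones in its binary expansion, and the number of
counterexamples at these orders grows faster than any polynomial. In
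particular, the order of a nonreconstructible $3$-graph need not be a
sum of two powers of two.

The third tree is attached through the junction $J_\circ$, whose edges
meet all three trees. Digraphs have no counterpart of this junction,
and our result does not give new orders for them. We also leave open
whether nonreconstructible $3$-graphs exist for all large orders. The
smallest integer with four ones in its binary expansion is $15$, and by
Remark~\ref{rem:three} an example of that order would require a
different construction.

\appendix
\section{The pair on seven vertices}
\label{app:seven}

The smallest case can be checked by hand, independently of the general
argument. Take $V_1=\{1,2,3,4\}$, with children $\{1,2\}$ and
$\{3,4\}$, and take $V_2=\{5,6\}$ and $V_3=\{7\}$. Give weight zero to
every junction other than $J_\circ$. The two resulting $3$-graphs $H$
and $H'$ have the following fourteen edges in common:
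\begin{gather*}
 123,\ 134,\ 135,\ 146,\ 236,\ 245,\ 156,\ 256,\\
 127,\ 137,\ 147,\ 237,\ 247,\ 347.
\end{gather*}
Each has four more edges:
\[
 H:\ 157,\ 257,\ 367,\ 467;\qquad
 H':\ 167,\ 267,\ 357,\ 457.
\]

For every vertex $x$, the following permutation is an isomorphism from
$H-x$ to $H'-x$:
\[
\begin{array}{c|cccc}
 x&1,2&3,4&5,6&7\\\hline
 \text{permutation}&(3\,4)(5\,6)&(1\,2)(5\,6)&(1\,3)(2\,4)&\text{identity}
\end{array}
\]

In both $3$-graphs the vertices $1,\dots,7$ have degrees
$9,8,8,7,6,6,10$. An isomorphism from $H$ to $H'$ would therefore fix
$1$, $4$ and $7$, and preserve $\{2,3\}$ and $\{5,6\}$. It would fix
$2$ and $3$, because $134$ is an edge and $124$ is not. It would then
fix $5$ and $6$, because $135$ is an edge and $136$ is not. So it would
be the identity. But $157$ is an edge of $H$ and not of $H'$.

\end{document}
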